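\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\hy}{\widehat y}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\epf}{\hfill$\Box$\vskip 3mm}

\begin{document}
\title{Cluster algebras without bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{An outline}

A {\it cluster algebra} of geometric type is an algebra over its {\it ground ring}, the ring of Laurent polynomials in the frozen variables. Fomin and Zelevinsky \cite{FZ1} introduced these algebras as a framework for dual canonical bases. Accordingly, one expects a cluster algebra to have a basis over the ground ring which contains the cluster monomials. Such bases are known for many families. For a general cluster algebra even the existence of some basis, subject to no conditions, has to our knowledge remained open.

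\vskip 3mm
We show that a basis need not exist:
\begin{center}
{\it There is a quiver with $12$ vertices whose cluster algebra\\ with principal coefficients is not flat over the ground ring.}
\end{center}
We also determine how far from free a cluster algebra can be. We bound its projective dimension in terms of the number of coefficients that cannot be removed by rescaling, and prove that the bound is sharp for each value of this number.

The difficulty is to prove that a given function is {\it not} a polynomial in the cluster variables, when these cannot be listed. We do this using Poisson geometry.

\subsection{The results}

Let $\Bbbk$ be either $\Z$ or a field of characteristic zero. Let $P$ be the group of Laurent monomials in the frozen variables, and let $K=\Bbbk[P]$. A skew-symmetrizable matrix $B=(b_{ij})_{i,j\in I}$ and coefficients $y_j\in P$ define the $K$-algebra $\cA$ generated by all cluster variables. Set
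$$
P_0:=\Bigl\{\prod_j y_j^{\alpha_j}~\Big|~\alpha\in\Z^I,\ B\alpha=0\Bigr\},\qquad
\rho:={\rm rank}\,P_0,\qquad \delta:=\dim\Bbbk[P_0].
$$
Thus $\delta=\rho$ over a field, and $\delta=\rho+1$ over $\Z$. The number $\rho$ exceeds neither the number of frozen variables nor the corank of $B$. For principal coefficients it equals the corank.

\begin{theorem}\label{T1}
The projective dimension of $\cA$ over $K$ is at most $\max(0,\delta-1)$. If $\delta\leq1$, then $\cA$ has a $K$-basis containing all cluster monomials, taken up to units of $K$.
\end{theorem}

The proof is short. The main point of the paper is the converse.

\begin{theorem}\label{T2}
For every $n\geq1$ there are connected quivers $Q_n$ and $Q_n^+$, with $3n+6$ and $3n+11$ vertices, having the following properties.

(i) The quiver $Q_n$ has corank $n$. If $\Bbbk$ is a field, then for any choice of coefficients the flat and projective dimensions of its cluster algebra both equal $\max(0,\rho-1)$. For principal coefficients they equal $n-1$.

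(ii) If $\Bbbk=\Z$, one can attach $n$ frozen variables to $Q_n^+$ so that $\rho=n$ and both dimensions equal $n$.
\end{theorem}

So a basis is guaranteed precisely when $\delta\leq1$. Flatness survives localization. Therefore the cluster algebra of $Q_2$ with principal coefficients has no basis in any of the usual conventions: over $\Z$ or $\Q$, with or without inverting the frozen variables. Over $\Z$ a single frozen variable suffices, by (ii).

One often views $\cA$ as a family whose fiber over the unit of the torus ${\rm Spec}\,K$ is the cluster algebra without coefficients. The latter is a domain. The actual fiber can be different.

\begin{theorem}\label{T3}
Let $\Bbbk$ be a field, and let $\cA$ be a cluster algebra of $Q_n$ with $\rho\geq1$. Let $\mathfrak m\subset K$ be the ideal generated by all $p-1$, $p\in P$. Then $\cA/\mathfrak m\cA$ has zero divisors.
\end{theorem}

{\it Relation with earlier work.} Bases of cluster algebras were constructed for acyclic seeds in \cite{BFZ}, for unipotent cells in \cite{GLS}, and for unpunctured surfaces in \cite{MSW}. The most general constructions are those of Gross, Hacking, Keel and Kontsevich \cite{GHKK} and of Qin \cite{Q}. They give bases of the middle or upper cluster algebra, which can be larger than $\cA$. The first example where the upper cluster algebra is larger is the Markov quiver \cite[Proposition 1.26]{BFZ}; see \cite{M}, \cite{L}, \cite{BMS} for further results. The Markov quiver, like all quivers of closed surfaces with one puncture, has corank one. So over a field these examples do have bases, by Theorem \ref{T1}.

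\subsection{The scheme of the proof}

We exhibit a Laurent polynomial $z\notin\cA$ such that $\mathfrak a z\subset\cA$ for an ideal $\mathfrak a\subset K$ of height $\delta$. If $\delta\geq 2$, a free module admits no such element. There are three steps.

1) Our quivers contain a double arrow, and $z$ is the loop element of \cite{SZ} attached to it. Four mutations give $\mathfrak az\subset\cA$. They produce a three-term exchange relation of the kind studied in \cite{CS}.

2) We restrict the cluster variables to the fixed locus of a torus action. The importance of such loci was pointed out in \cite{CGSS}. A grading argument, in the spirit of the one used for the Markov quiver in \cite{BFZ}, shows that the restrictions have no terms of negative degree, and that their terms of degree zero are polynomials in $z$.

3) For a torus-invariant cluster variable $X$, the Hamiltonian vector field of $\log X$ is diagonalizable with rational eigenvalues. This property survives the restriction, and fails for non-constant polynomials in $z$. We use the Poisson structure of \cite{GSV}, \cite{FG}. Distinguishing elements by the spectrum of their adjoint action goes back to Dixmier \cite{D}.

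\section{An upper bound for the projective dimension}

\subsection{Cluster algebras of geometric type}

Let $(x_i)_{i\in I}$ be the initial cluster. Set
$$
\cL:=K[x_i^{\pm1}],\qquad \hy_j:=y_j\prod_i x_i^{b_{ij}}.
$$
Every cluster variable is a Laurent polynomial over $K$ in every cluster \cite[Theorem 3.1]{FZ1}. By \cite[Corollary 6.3]{FZ4}, up to a factor from $P$ it has the form
\begin{equation}\label{sep}
x^gF(\hy),
\end{equation}
where $g\in\Z^I$ and the integer polynomial $F$ do not depend on the coefficients. So $\cA\subset\cL$, and its generators are specializations of those for principal coefficients.

For a quiver, $b_{ij}$ is the number of arrows $i\to j$ minus the number of arrows $j\to i$. Principal coefficients are given by frozen vertices $y_j$ and arrows $y_j\to j$.

\subsection{Newton polytopes}

Denote by $\Newt(f)\subset\R^I$ the Newton polytope of a non-zero $f\in\cA$ in a given cluster. We recall a standard fact.

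\begin{lemma}\label{newton}
If $\Newt(f)\subset\Newt(g)$ in one cluster, then the same holds in all clusters.
\end{lemma}

\pf For $\xi\in\R^I$ let $\nu_\xi(f)$ be the minimum of $\xi$ on $\Newt(f)$. This is a valuation. The inclusion means that $\nu_\xi(f)\geq\nu_\xi(g)$ for all $\xi$. Mutate at $j$. If the $j$-th column of $B$ is zero, all polytopes undergo the same reflection.

Otherwise, take $\xi$ not orthogonal to this column. The exchange binomial then has a single lowest term. So distinct monomials in the new cluster $(x_i')$ have non-proportional lowest terms. Hence $\nu_\xi$ is the valuation defined in the new cluster by $\xi'_i=\nu_\xi(x_i')$. The map $\xi\mapsto\xi'$ is a homeomorphism. The required inequality thus holds on a dense set, and so everywhere. \epf

\subsection{Proof of Theorem \ref{T1}}

Let $\Gamma$ be the quotient of the group of monomials $px^m$, $p\in P$, $m\in\Z^I$, by the subgroup generated by the $\hy_j$. The ring $\cL$ is $\Gamma$-graded, and the cluster variables are homogeneous by (\ref{sep}). The kernel of $P\to\Gamma$ is $P_0$. Set $K_0=\Bbbk[P_0]$. For any graded $K$-submodule $N\subset\cL$ we get
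$$
N\cong\bigoplus_\gamma K\otimes_{K_0}N_\gamma ,
$$
where $\gamma$ runs over representatives of the $P$-orbits in $\Gamma$.

Each $N_\gamma$ is a submodule of the free $K_0$-module $\cL_\gamma$. The global dimension of $K_0$ is $\delta$, and $K$ is free over $K_0$. So $N$ has projective dimension at most $\max(0,\delta-1)$. If $\delta\leq1$, then $K_0$ is a principal ideal domain, and $N$ is free. It remains to show that the cluster monomials form a basis of a graded direct summand of $\cA$.

Take one cluster monomial $M$ from each class modulo units, and a cluster in which it is a monomial. Let $c_M(f)\in K$ be the coefficient of $M$ in the expansion of $f$ in this cluster. If $c_M(f)\neq0$, then $\Newt(M)\subset\Newt(f)$ in all clusters, by Lemma \ref{newton}.

Suppose that $c_M(M')\neq0$ for a cluster monomial $M'$. Looking at a cluster of $M'$, we get $M=cM'$ with $c\in K$. Since $1=c\cdot c_M(M')$, the element $c$ is a unit. Thus $c_M(M')=0$ for distinct representatives $M$, $M'$. (This is the proper Laurent monomial property, cf.\ \cite{CKLP}.) In particular the $M$ are linearly independent.

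Hence only finitely many of them have their Newton polytope in the initial cluster inside that of a given $f$. So $f\mapsto\sum_Mc_M(f)M$ is a well-defined projection of $\cA$ onto their span. It preserves the grading, because every cluster consists of homogeneous elements. Its kernel is free if $\delta\leq1$. \epf

\section{The quivers and the loop element}

\subsection{The quivers}

We denote a vertex and its initial cluster variable by the same letter.

{\it The core} has six vertices $a,b,w_1,w_2,w_3,t$. Its arrows, with multiplicities, are
$$
a\stackrel{2}{\longrightarrow}b,\qquad b\longrightarrow w_1\longrightarrow a,\qquad
w_1\stackrel{4}{\longrightarrow}w_2\stackrel{4}{\longrightarrow}w_3\stackrel{4}{\longrightarrow}w_1,\qquad t\longrightarrow w_2 .
$$
The other vertices are {\it arms} and {\it leaves}. Each arm $v$ is joined to the core by $b\to v\to a$. Arms and leaves come in blocks of two kinds:
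$$
\mbox{\it small block:}\quad r\longleftarrow v\longrightarrow s,\qquad\qquad
\mbox{\it large block:}\quad r\longleftarrow v_1\longrightarrow q\longleftarrow v_2\longrightarrow s .
$$
Here $v,v_1,v_2$ are arms, and $r,s,q$ are leaves. Each arm has exactly two leaves.

The quiver $Q_n$ consists of the core and $n$ small blocks. The quiver $Q_n^+$ has one large block in addition.

\begin{lemma}\label{kernel}
The lattice $\ker B$ has a basis with one vector for each block: $e_r-e_s$ for a small block, and $e_r+e_s-e_q$ for the large one.
\end{lemma}

\pf Let $B\alpha=0$. The rows $r,s$ show that $\alpha$ vanishes on the arms. The rows $t,w_3,a,b,w_1,w_2$, read in this order, show that it vanishes at $w_2,w_1,b,a,w_3,t$. The row of an arm then says that the sum of $\alpha$ over its two leaves is zero. \epf

\subsection{Four mutations}

Let $C$ be the product of $w_1$ and all the arms. The {\it loop element} is
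$$
z:=\frac{b^2+y_aC+y_ay_ba^2}{ab}\in\cL .
$$

\begin{proposition}\label{in}
For any coefficients, $z\ell\in\cA$ for each leaf $\ell$. Moreover,
$$
(y_r-y_s)z\in\cA\quad\mbox{for each small block},\qquad (y_q+y_ry_s)z\in\cA\quad\mbox{for the large block}.
$$
\end{proposition}

\pf We may assume that the coefficients are principal. Take any arm $v$. For the moment denote its two leaves, in either order, by $r$ and $s$. Let $v^\circ$ be the other arm adjacent to $r$, or $1$ if there is none. Set $\kappa=y_ay_by_v^2$. Mutating successively at $v,a,b,r$, we get the exchange relations
\begin{align*}
vv^*&=y_vb+ars, & aa^*&=y_ay_vC/v+bv^*,\\
bb^*&=y_ay_by_vv^*+a^*rs, & rr^*&=y_r\kappa v^\circ+b^* .
\end{align*}
Indeed, the first mutation adds arrows from $b,y_v$ to $a,r,s$, cancelling one arrow $a\to b$. The second adds arrows from $y_a,y_v$ and the factors of $C/v$ to $b,v^*$, which disconnects $b$ from these factors. The third adds arrows from $v^*,y_a,y_b,y_v$ to $a^*,r,s$, which disconnects $r$ from $v^*$.

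Substituting each relation into the following ones, we obtain
\begin{align*}
va^*&=y_v(y_aC+b^2)/a+brs,\\
vb^*&=\kappa+y_v\,z\,rs+r^2s^2,\\
vr^*&=\kappa r'+y_v\,zs+rs^2 .
\end{align*}
Here $r'=(1+y_rvv^\circ)/r$ is the variable obtained by mutating the initial seed at $r$. The last line gives $zs\in\cA$. This proves the first claim.

So the ideal $J=\{f\in\cA~|~fz\in\cA\}$ contains each leaf $\ell$, and hence the binomial $\ell\ell'=1+\hy_\ell$. Return to the original names of the leaves. For a small block $J$ contains $1+y_rv$ and $1+y_sv$, and therefore $y_r-y_s$. For the large block it contains $1+y_rv_1$, $1+y_sv_2$ and $1+y_qv_1v_2$, and therefore $y_q+y_ry_s$. \epf

\section{Hamiltonians of cluster variables}

In this Section the quiver is $Q_n$ or $Q_n^+$. We take the cluster variables with principal coefficients, and substitute
$$
y_q=-1,\qquad y_j=1\quad\mbox{for } j\neq q .
$$
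For $Q_n$ this gives the cluster variables without coefficients. Since the quiver is connected, no exchange binomial in any seed becomes zero. So every cluster remains algebraically independent. Let $\cA^\circ$ be the ring generated by these cluster variables. It lies in the ring $\cU$ of functions that are Laurent polynomials over $\Q$ in every cluster.

Define a graded ring $R$ by
$$
R:=\Q[a^{\pm1},b^{\pm1},w_1^{\pm1},w_2^{\pm1},w_3^{\pm1},t^{\pm1}],\qquad
\deg a=\deg b=1,\quad\deg w_j=2,\quad\deg t=0 .
$$
Given a Laurent polynomial $F$ in the initial cluster, take its constant term with respect to the leaves, and set all arms equal to $-1$. Denote the result by $\varphi(F)\in R$. For instance,
$$
\zeta:=\varphi(z)=\frac{a^2+b^2+\varepsilon w_1}{ab},\qquad\varepsilon=(-1)^{\#\{\text{arms}\}} .
$$

\begin{proposition}\label{out}
For every $f\in\cA^\circ$, the degree zero part of $\varphi(f)$ lies in $\Q[t^{\pm1}]$.
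\end{proposition}

The proof occupies the rest of this Section.

\subsection{The Poisson structure}

The {\it weight} of a monomial $x^m$ is the restriction of the functional $\langle\,\cdot\,,m\rangle$ to $\ker B$. By Lemma \ref{kernel}, the leaves have non-zero weights, and the other initial variables have weight zero. Since $B$ is skew-symmetric, $x^m$ has weight zero if and only if $m=B\alpha$ for some $\alpha\in\Q^I$. In particular the $\hy_j$ have weight zero, so by (\ref{sep}) every cluster variable has a weight.

Let $\cL^0$ be the $\Q$-span of the monomials of weight zero. Define a Poisson bracket on $\cL^0$, and on its fraction field, by
\begin{equation}\label{bracket}
\{x^{B\alpha},x^m\}:=\langle\alpha,m\rangle\,x^{B\alpha}x^m,\qquad\mbox{so that}\qquad
\{\hy_j,x^m\}=m_j\,\hy_jx^m .
\end{equation}
It does not depend on the choice of $\alpha$, because $m$ is orthogonal to $\ker B$. Set $\cU^0:=\cU\cap\cL^0$.

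\begin{lemma}\label{periodic}
The ring $\cU^0$ is closed under the bracket. If $X$ is a cluster variable of weight zero and $f\in\cU^0$, then there are $\lambda_1,\ldots,\lambda_k\in\Q$ such that
\begin{equation}\label{ham}
\prod_{i=1}^k\Bigl(\{X,\,\cdot\,\}-\lambda_iX\Bigr)f=0 .
\end{equation}
\end{lemma}

\pf Consider any seed, with exchange matrix $B'$. Its elements $\hy_j'$ are, up to sign, the monomials in its cluster whose exponents are the columns of $B'$. They are obtained from the $\hy_j$ by the mutation rule for $\mathcal X$-coordinates \cite[Proposition 3.9]{FZ4}. So they have weight zero. This rule takes the relations $\{\hy_i,\hy_j\}=b_{ij}\hy_i\hy_j$ to $\{\hy'_i,\hy'_j\}=b'_{ij}\hy'_i\hy'_j$; see \cite{GSV} and \cite[Section 2.1]{FG}.

A mutation preserves the rank of $B$ \cite[Lemma 3.2]{BFZ}, and the group generated by the weights of a cluster. So the columns of $B'$ span a sublattice of finite index in the lattice of exponents of weight zero. Hence any two weight zero Laurent monomials $M,M'$ in this cluster satisfy $\{M,M'\}\in\Q\,MM'$. This gives the first claim.

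For the second, expand $f$ in a cluster containing $X$. Each term is an eigenvector of $X^{-1}\{X,\,\cdot\,\}$ with a rational eigenvalue, and $\{X,\,\cdot\,\}$ commutes with multiplication by $X$. \epf

Every arm $v$ equals $\hy_\ell$ for a leaf $\ell$ adjacent to no other arm. By (\ref{bracket}), the arms Poisson commute with each other and with the Poisson subalgebra $R\subset\cL^0$. Further,
$$
\hy_a=C/b^2,\qquad\hy_b=a^2/C,\qquad\hy_a\hy_b(\hy_{w_1}\hy_{w_2}\hy_{w_3})^2=t^2 .
$$
Applying (\ref{bracket}) to these three monomials gives, for homogeneous $f\in R$,
$$
\{w_1,a\}=\{w_1,b\}=0,\qquad\{a,b\}=\tfrac12ab,\qquad\{t,f\}=\tfrac12(\deg f)\,tf .
$$
Consequently
\begin{equation}\label{flow}
\{t,\zeta\}=0,\qquad\{\zeta,a\}=\tfrac12\zeta a-b,\qquad\{\zeta,b\}=a-\tfrac12\zeta b .
\end{equation}

\subsection{Restriction to the fixed locus}

Geometrically, $\varphi$ is the restriction to the fixed locus of the torus that defines the weights.

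\begin{lemma}\label{restrict}
The map $\varphi:\cU\to R$ is a ring homomorphism. Its restriction to $\cU^0$ is Poisson.
\end{lemma}

\pf Let $\mathfrak n$ be the ideal generated by the elements $1+v$, where $v$ is an arm. Thanks to the choice $y_q=-1$, the exchange binomial $1+\hy_\ell$ of every leaf lies in $\mathfrak n$.

Write $F\in\cU$ as $\sum_pF_p$, where $F_p$ collects the terms having the exponent $p_\ell$ at each leaf $\ell$. Fix $p$, and mutate at all leaves with $p_\ell<0$. The leaves are sinks, so this amounts to substituting $\ell=(1+\hy_\ell)/\ell'$. The result is a Laurent polynomial, and different $F_p$ do not mix. Hence $F_p$ is divisible by $\prod_{p_\ell<0}(1+\hy_\ell)^{-p_\ell}$. So for $F,G\in\cU$ we have
$$
F_p\in\mathfrak n^i,\qquad G_{-p}\in\mathfrak n^j,\qquad\mbox{with}\quad i+j=\sum_\ell|p_\ell| .
$$
The constant term of $FG$ in the leaves is $\sum_pF_pG_{-p}$. The summands with $p\neq0$ lie in $\mathfrak n$. This proves the first claim.

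Now let $F,G\in\cU^0$. The constant term of $\{F,G\}$ is $\sum_p\{F_p,G_{-p}\}$. If $p\neq0$ and $F_p\neq0$, then $i+j\geq2$, since a single leaf has non-zero weight. The Leibniz rule then gives $\{F_p,G_{-p}\}\in\mathfrak n$; when $i=j=1$ one also uses that the arms Poisson commute. Finally, $\varphi\{F_0,G_0\}=\{\varphi F,\varphi G\}$, because the arms commute with each other and with $R$. \epf

\subsection{Regular Laurent polynomials on the core}

After setting the arms to $-1$, the exchange binomials at $a,b,w_1,w_2,w_3$ become
\begin{gather*}
E_a=b^2+\varepsilon w_1,\qquad E_b=a^2+\varepsilon w_1,\\
E_{w_1}=aw_2^4+bw_3^4,\qquad E_{w_2}=tw_1^4+w_3^4,\qquad E_{w_3}=w_1^4+w_2^4 .
\end{gather*}
Call $F\in R$ {\it regular} if, for each of these five variables $x$ and each $d>0$, the coefficient of $x^{-d}$ in $F$ is divisible by $E_x^d$. Equivalently, $F$ stays Laurent after each of the substitutions $x=E_x/x'$. The $E_x$ are homogeneous, so the regular elements form a graded subring. It contains $\zeta$. It also contains $\varphi(\cU)$, since the five exchange binomials do not involve the leaves.

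\begin{lemma}\label{core}
A non-zero homogeneous regular element has non-negative degree. The regular elements of degree zero form the ring $\Q[t^{\pm1}][\zeta]$.
\end{lemma}

\pf Let $F\neq0$ be regular and homogeneous. For a monomial of $F$, let $m=(m_1,m_2,m_3)$ be its exponents in $w_1,w_2,w_3$. Set $|m|=m_1+m_2+m_3$.

{\it Step 1. We have $|m|\geq0$, with equality only if $m=0$.} Let $G\neq0$ be the sum of the terms of $F$ with a given value $|m|=\sigma$. The $E_{w_j}$ are homogeneous in $w_1,w_2,w_3$, so $G$ satisfies the divisibility conditions at these variables. If $G$ has no pole in them, the claim is clear for its terms.

Otherwise let $d>0$ be the largest order of such a pole, attained at $w_j$. Take $i\neq j$. The coefficient of $w_j^{-d}$ is a non-zero multiple of $E_{w_j}^d$. So its largest and smallest exponents of $w_i$ differ by at least $4d$. These exponents lie in $[-d,\sigma+2d]$. Therefore $\sigma\geq d>0$.

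{\it Step 2. We have $\deg F\geq0$.} Now let $G\neq0$ be the coefficient in $F$ of a monomial $w_2^{m_2}w_3^{m_3}$. It satisfies the divisibility conditions at $a$ and $b$. Let $\mu$ be the largest total degree in $a,b$ of its terms. Let $d\geq0$ be the largest order of its poles in $a$ and $b$. If $d=0$, then $\mu\geq0$.

If $d>0$, we may assume by symmetry that it is attained at $a$. The coefficient of $a^{-d}$ is a non-zero multiple of $(b^2+\varepsilon w_1)^d$, and its exponents of $b$ lie in $[-d,\mu+d]$. So again $\mu\geq0$. A term attaining $\mu$ gives $\deg F=\mu+2|m|\geq0$.

{\it Step 3. Let $\deg F=0$.} For every $G$ in Step 2 we get $\mu=0$ and $m=0$ at the term just considered. So $F$ does not involve $w_2,w_3$, and $F=G$. If $d=0$, then $F\in\Q[t^{\pm1}]$.

If $d>0$, the interval $[-d,\mu+d]$ has length exactly $2d$. So the coefficient of $a^{-d}$ is $c\,b^{-d}(b^2+\varepsilon w_1)^d$, where $c\neq0$ does not involve $b$. By homogeneity $c\in\Q[t^{\pm1}]$. Thus a regular element of degree zero whose largest pole order is $d>0$ must contain the monomial $(w_1/ab)^d$. Subtracting from $F$ a $\Q[t^{\pm1}]$-multiple of $\zeta^d$, we remove this monomial, and so lower $d$. Induction on $d$ completes the argument. \epf

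\subsection{Proof of Proposition \ref{out}}

By Lemmas \ref{restrict} and \ref{core}, the degree zero part of $\varphi$ is a ring homomorphism $\cU\to\Q[t^{\pm1}][\zeta]$. So it suffices to treat a cluster variable $X$. If its weight is non-zero, then $\varphi(X)=0$.

Suppose that $X$ has weight zero, and let $h(t,\zeta)$ be the degree zero part of $\varphi(X)$. Apply $\varphi$ to (\ref{ham}) with $f=a$, and take the terms of degree one. The bracket respects the grading, and $\varphi(X)$ has no terms of negative degree. We get
\begin{equation}\label{ham0}
\prod_{i=1}^k\Bigl(\{h,\,\cdot\,\}-\lambda_ih\Bigr)a=0 .
\end{equation}

The elements $t$, $\zeta$, $a/b$ are algebraically independent. So $a$ and $b$ span a two-dimensional space $W$ over the field ${\mathbb F}=\Q(t,\zeta)$. By (\ref{flow}), the operator $\{h,\,\cdot\,\}$ is ${\mathbb F}$-linear and preserves $W$. On $W$ it equals
$$
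\frac{\partial h}{\partial\zeta}\,\{\zeta,\,\cdot\,\}+\frac t2\,\frac{\partial h}{\partial t}\cdot{\rm Id}.
$$
By (\ref{ham0}) it has an eigenvalue in ${\mathbb F}$. On the other hand, (\ref{flow}) shows that the eigenvalues of $\{\zeta,\,\cdot\,\}$ on $W$ are $\pm\frac12\sqrt{\zeta^2-4}$. They do not lie in ${\mathbb F}$. Hence $\partial h/\partial\zeta=0$, and $h\in\Q[t^{\pm1}]$. \epf

\section{Failure of flatness}

\subsection{Proof of Theorem \ref{T2}}

The corank of $Q_n$ is given by Lemma \ref{kernel}. In case (ii), take the coefficients $y_r$ of the $n$ small blocks to be independent frozen variables, and set all other $y_j=1$. Then $P_0=P$, and $\rho=n$.

{\it The element $z$ is not in $\cA$.} Write $\overline f$ for the image of $f\in\cL$ under $P\to\{1\}$. Let $\tau(f)\in\Bbbk$ be the coefficient of the monomial $a/b$ in $\varphi(\overline f)$, where $\varphi$ is extended $\Bbbk$-linearly. Then $\tau(z)=1$.

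Let $f\in\cA$. In case (i), $\overline f$ is a $\Bbbk$-linear combination of elements of $\cA^\circ$. So $\tau(f)=0$ by Proposition \ref{out}. In case (ii), formula (\ref{sep}) shows that $\overline f$ is congruent modulo $2$ to an element of $\cA^\circ$. So $\tau(f)$ is even. In both cases $z\notin\cA$.

{\it The annihilator of $z$ modulo $\cA$.} By Lemma \ref{kernel}, in both cases $P_0$ is generated by the ratios $y_r/y_s$ of the small blocks. Choose a basis $p_1,\ldots,p_\rho$ of $P_0$, and set
$$
\mathfrak a:=(p_1-1,\ldots,p_\rho-1)\quad\mbox{in case (i)},\qquad
\mathfrak a:=(2,p_1-1,\ldots,p_\rho-1)\quad\mbox{in case (ii)}.
$$
The elements $p_i-1$ generate the same ideal of $K$ as the elements $y_r/y_s-1$. In case (ii) the large block has $y_q+y_ry_s=2$. So Proposition \ref{in} gives $\mathfrak az\subset\cA$.

The listed generators of $\mathfrak a$ form a regular sequence of length $\delta$ in $\Bbbk[P_0]$, and hence in $K$. The Koszul complex gives
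$$
\Tor_\delta^K(\cL/\cA,\,K/\mathfrak a)=\{f\in\cL/\cA~|~\mathfrak af=0\}.
$$
This module contains the non-zero class of $z$. Since $\cL$ is free over $K$, for $\delta\geq2$ it is isomorphic to $\Tor^K_{\delta-1}(\cA,K/\mathfrak a)$. So the flat dimension of $\cA$ is at least $\delta-1$. It cannot exceed the projective dimension, which is bounded by Theorem \ref{T1}. The case $\delta\leq1$ is contained in Theorem \ref{T1}. \epf

\subsection{Proof of Theorem \ref{T3}}

Choose a small block with $\sigma:=y_r/y_s\neq1$. By Proposition \ref{in}, both $e:=(\sigma-1)z$ and $rz$ lie in $\cA$. Hence
$$
re=(\sigma-1)\cdot rz\in\mathfrak m\cA .
$$
Since $\overline r\neq0$, we have $r\notin\mathfrak m\cA$. It remains to check that $e\notin\mathfrak m\cA$.

Let $u_1,\ldots,u_m$ be the frozen variables. Write $\sigma=\prod u_i^{c_i}$, with $c_1\neq0$ say. Suppose that $e=\sum(u_i-1)f_i$ with $f_i\in\cA$. Differentiate this identity in $\cL$ with respect to $u_1$, and set all $u_i=1$. We get $c_1\overline z=\overline f_1$. Thus $c_1=\tau(f_1)=0$, a contradiction. \epf

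{\bf Remark}. Two questions are left open. We do not know the least rank of a cluster algebra without a basis. For $\Bbbk=\Z$ and principal coefficients, the theorems give a basis in corank $0$ and examples without one in every corank $\geq2$, but they do not decide the case of corank $1$.

\end{document}
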